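\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{crit}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\textbf{Piecewise equivalence of algebraic groups}}
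\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

{\small \textsc{Abstract.} Call two semisimple groups piecewise equivalent if their projective homogeneous varieties of each type can be cut into pairwise isomorphic pieces, after multiplication by a product of projective spaces. We show that this happens exactly when the groups have the same Tits index over every field extension. Nothing is assumed on the base field, the type or the $\ast$-action. For groups whose isotropy is detected at a prime $p$, the isomorphisms of motives modulo $p$ in De Clercq's criterion are thereby upgraded to decompositions of the varieties themselves. For motivic equivalent quadratic forms, the same conclusion holds for the varieties underlying the two special orthogonal groups.}

\vspace{0.8cm}

Throughout, $F$ is an arbitrary field, and a variety is a separated scheme of finite type over a field. Let $G$ be a semisimple group over $F$ with Dynkin diagram $\Delta$. We denote by $F_G$ the smallest extension of $F$ over which the $\ast$-action on $\Delta$ is trivial, and by $F_\Theta\subset F_G$ the smallest one over which a subset $\Theta\subset\Delta$ is invariant. The $F_\Theta$-variety of parabolic subgroups of type $\Theta$ is written $X_{\Theta,G}$ or $X_\Theta$. As in \cite{DC}, $X_\Delta$ is the variety of Borel subgroups. We call these varieties \emph{flag varieties}, and we regard each of them as given together with its group.

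The Tits index of $G$ over an extension $E/F$ consists of $\Delta$, the $\ast$-action over $E$, and the set $\Theta_G(E)$ of distinguished vertices \cite{Tits}. An invariant subset $\Theta$ lies in $\Theta_G(E)$ if and only if $X_\Theta(E)\neq\emptyset$. The collection of these data for all $E$ is the \emph{higher Tits index} of $G$. Two groups are \emph{$\ast$-equivalent} if their diagrams are identified compatibly with the $\ast$-actions.

\begin{df}
Two varieties are \emph{piecewise isomorphic}, written $X\simeq X'$, if they have finite partitions into reduced locally closed subvarieties which are pairwise isomorphic. They are \emph{stably piecewise isomorphic} if $X\times Y\simeq X'\times Y$ for some product $Y$ of projective spaces. Two $\ast$-equivalent semisimple groups $G$ and $G'$ are \emph{piecewise equivalent} if the $F_\Theta$-varieties $X_{\Theta,G}$ and $X_{\Theta,G'}$ are stably piecewise isomorphic for every $\Theta$.
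\end{df}

De Clercq \cite[Theorems 2.2 and 3.3]{DC} (see also \cite{DC2}) proved that, for $p$-inner groups, the Chow motives modulo $p$ of the flag varieties determine the higher Tits $p$-index and are determined by it. Our main result, Theorem \ref{main}, replaces the motives by the varieties:

\smallskip
\emph{Two $\ast$-equivalent semisimple groups are piecewise equivalent if and only if their higher Tits indices coincide.}
\smallskip

\noindent For groups with the property $(H_p)$ of \cite{DC}, such as orthogonal groups, the hypothesis is the same as in \cite{DC} and the conclusion becomes geometric. For other groups the Tits indices take the place of the $p$-indices, as they must. The theorem follows from a criterion which compares flag varieties of unrelated groups (Theorem \ref{general}).

The criterion of \cite{DC} has been extended to flag varieties of different types by De Clercq and Qu\'eguiner-Mathieu \cite{DQ}, and to further outer forms in their work with Karpenko \cite{DKQ}. These results concern motives modulo $p$. With integral coefficients the criterion fails \cite[Criterion 7.1]{Kar}, although Lin, Sechin and Shinder \cite{LSS} recover isomorphisms for inner forms after adding Tate motives. In the Grothendieck ring of varieties, Koll\'ar \cite{Kol} and Hogadi \cite{Hog} treat products of conics and of Severi--Brauer surfaces, and Tabuada \cite{Tab} derives necessary conditions from the Tits algebras. Piecewise isomorphism is strictly stronger than equality in that ring, by Borisov's example \cite{Boris}.

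We do not remove the factor $Y$. Doing so would prove Amitsur's conjecture that Severi--Brauer varieties of equal dimension with the same splitting fields are birational. Accordingly, we obtain equalities in the Grothendieck ring only after multiplication by the class of $Y$.

\section{Piecewise isomorphisms and cancellation}

Let $B$ be a variety. Piecewise isomorphisms of $B$-varieties are defined as above, using $B$-morphisms. A constructible subset of a $B$-variety defines a $B$-variety up to piecewise isomorphism. We write $+$ for disjoint unions. If $f=\sum c_it^i\in\mathbb{N}[t]$, then $f\cdot W$ is the disjoint union over $i$ of $c_i$ copies of $\A^i\times W$.

Varieties, partitions, isomorphisms and unramified morphisms given over a generic point of $B$ spread out to an open subset of $B_{\mathrm{red}}$. By noetherian induction, two $B$-varieties whose fibres at all points are piecewise isomorphic are themselves piecewise isomorphic. In the same way, if $Z$ has a point over every residue field of $B$, there is a piecewise defined morphism $B\to Z$.

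We need a notion of relative dimension which takes inseparability into account.

\begin{df}
A $B$-variety has \emph{size at most $n$} if it has a finite partition into subvarieties which admit unramified $B$-morphisms to $\A^n_B$.
\end{df}

This property is preserved by piecewise isomorphisms, base change and passage to subvarieties. It holds for smooth $B$-varieties of relative dimension at most $n$. Bounds on sizes add under fibre products and composition.

Let $\cV_n(B)$ be the Grothendieck group of the monoid of $B$-varieties of size at most $n$, taken up to piecewise isomorphism. Then $\cV(B)=\bigoplus_n\cV_n(B)$ is a graded ring, a variant of the ring of Nicaise and Ottem \cite{NO}. Let $\LL$ and $\tau$ be the classes of $\A^1_B$ and of $B$ in degree $1$. Unless we say otherwise, the class $[W]$ of a smooth equidimensional $B$-variety is taken in degree $\dim(W/B)$. Thus $[\PP^n]=\sum_i\LL^i\tau^{n-i}$.

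We denote by $\cK(B)$ and $\Lambda$ the localizations of $\cV(B)$ and of the polynomial ring $\Z[\LL,\tau]$ at all the $[\PP^n]$. The ring $\Lambda$ is a domain, in which the homogenized cyclotomic polynomials $\Phi_k$, $k\geq2$, are invertible. Two $B$-varieties $W$ and $W'$ have the same class in $\cK_n(B)$ if and only if
\begin{equation}\label{witness}
Y\times W+U\simeq Y\times W'+U
\end{equation}
for a product $Y$ of projective spaces and a $B$-variety $U$ of size at most $n+\dim Y$. A morphism $B'\to B$ induces a pull-back of degree $0$. If $B'$ has size at most $r$ over $B$, it also induces a push-forward of degree $r$, and the projection formula holds.

\begin{lem}\label{pointwise}
An element of $\cK(B)$ which vanishes over every residue field of $B$ is zero. In particular, if $x\in\cK(F)$ vanishes over every residue field of a smooth $F$-variety $W$, then $x[W]=0$.
\end{lem}

\begin{proof}
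A relation \eqref{witness} at a generic point of $B$ spreads out to an open subset $B^\circ$. Since $\cK(B)=\cK(B^\circ)\times\cK(B\setminus B^\circ)$, the first claim follows by noetherian induction. For the second, pull $x$ back to $W$ and push forward.
\end{proof}

The bound on the size of $U$ is what allows us to remove it from \eqref{witness}.

\begin{lem}\label{cancel}
Assume that $F$ is infinite. Let $X$ and $X'$ be flag varieties of dimension $d\geq0$, and let $k\geq1$. Let $V$ and $V'$ be varieties of dimension $d+k$, each with a single irreducible component of that dimension, birational to $X\times\A^k$ and to $X'\times\A^k$ respectively. Let $U$ be the disjoint union of an $X$-variety and an $X'$-variety, both of size at most $k-1$. If $V+U\simeq V'+U$ over $F$, then $V\simeq V'$.
\end{lem}

\begin{proof}
Let $\theta:V+U\to V'+U$ be a piecewise isomorphism, and set
$$C=V\cap\theta^{-1}(V'),\quad V_1=V\cap\theta^{-1}(U),\quad V_1'=V'\cap\theta(U),\quad U_0=U\cap\theta^{-1}(U).$$
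Then $V\simeq C+V_1$, $V'\simeq C+V_1'$ and $V_1+U_0\simeq U\simeq V_1'+U_0$. The dimensions of $U$, $V_1$ and $V_1'$ are less than $d+k$. So $C$ contains a variety $O$ which is isomorphic to a dense open subset of $X\times\A^k$, and also to one of $X'\times\A^k$. It suffices to embed $U$ piecewise into $O$. Indeed, we can then write $C\simeq C_0+U_0$, whence $V\simeq C_0+U\simeq V'$.

Let $\eta$ be a generic point of $U$, lying for instance in the part over $X$. Its residue field is a finite separable extension of the residue field of a point of $X\times\A^{k-1}$. By the primitive element theorem, it is the residue field of a non-generic point $z$ of $X\times\A^k$. If $G$ is the group of $X$, then $G\times\mathbb{G}_a^k$ acts transitively on $X\times\A^k$, and its $F$-points are Zariski dense \cite[18.3]{Borel}. After a translation we may therefore assume that $z\in O$.

A neighbourhood of $\eta$ in $U_{\mathrm{red}}$ is now isomorphic to a non-dense subvariety of $O$. Remove this neighbourhood from $U$, remove the closure of its image from $O$, and conclude by noetherian induction.
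\end{proof}

\section{Bruhat polynomials and isotropy idempotents}

If $K/F$ is finite and separable and $Z$ is a flag variety over $K$, the $F$-variety $\cores_{K/F}Z$ is the scheme $Z$ viewed over $F$. We call it a \emph{quasi-flag variety}. The group may be trivial, so that $\Spec K$ is an example.

We recall the Bruhat decomposition, in the form given in \cite{CGM,Bro,CM}. Let $X$ be a flag variety of $G$ and let $\Theta$ be an invariant subset of $\Delta$. The $G$-orbits in $X_\Theta\times X$ are indexed by Galois orbits of double cosets in the Weyl group. The map $(P,Q)\mapsto(P\cap Q)R_u(P)$ fibres each orbit in affine spaces over a quasi-flag variety. This gives a piecewise isomorphism over $X_\Theta$
\begin{equation}\label{bruhat}
X_\Theta\times X\simeq\sum_i\A^{\ell_i}\times T_i,\qquad T_i=\cores_{K_i/F}X_{\Theta_i},\quad K_i\subset F_G,\quad\Theta\subset\Theta_i .
\end{equation}
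Here $T_i\to X_\Theta$ is the natural projection, and exactly one term has maximal dimension. The data $(\ell_i,K_i,\Theta_i)$ depend only on $\Delta$, the $\ast$-action and the two types. The construction commutes with extension of scalars.

Let $x\in X_\Theta(E)$ be the parabolic subgroup defined by a cocharacter $\mu$, and let $Z_i$ be the fibre of $T_i$ at $x$. It is a disjoint union of quasi-flag varieties of a Levi subgroup, and
\begin{equation}\label{fibre}
X_E\simeq\sum_i\A^{\ell_i}\times Z_i .
\end{equation}
This is the Bia{\l}ynicki-Birula decomposition. The $Z_i$ make up the fixed locus of $\mu$, and $\ell_i$ is the number of positive weights of $\mu$ on the tangent spaces of $X_E$ along $Z_i$.

Apply this to $G_E$ and $\Theta=\Theta_G(E)$. Then each $Z_i$ is either $\Spec E$ or has no $E$-point.

\begin{df}
With this choice, the \emph{Bruhat polynomial} of $X$ over $E$ is
$$\nu_E(X)=\sum_{Z_i=\Spec E}t^{\ell_i}.$$
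We set $\nu_E(\cores_{K/F}Z)=\sum_\sigma\nu_E(Z_\sigma)$, where $\sigma$ runs over the $F$-embeddings $K\to E$. We extend $\nu_E$ to disjoint unions by additivity, with $\nu_E(\A^\ell\times Z)=t^\ell\nu_E(Z)$.
\end{df}

The polynomial $\nu_E(X)$ depends only on the type of $X$ and on the Tits index of $G_E$. It is a counterpart, with no choice of a prime, of the Tate trace of \cite{DQ}.

\begin{lem}\label{nu}
The Bruhat polynomials have the following properties.
\begin{enumerate}
\item They are multiplicative on products of flag varieties.
\item For any $x\in X_\Theta(E)$, we have $\nu_E(X)=\sum_it^{\ell_i}\nu_E(Z_i)$ in \eqref{fibre}.
\item We have $\nu_E(X_\Theta)\nu_E(X)=\sum_it^{\ell_i}\nu_E(T_i)$ in \eqref{bruhat}.
\item If $X(E)=\emptyset$, then $\nu_E(X)=0$. Otherwise $\nu_E(X)$ has degree $\dim X$ and is a product of cyclotomic polynomials $\Phi_k$ with $k\geq2$.
\end{enumerate}
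\end{lem}

\begin{proof}
Let $S$ be a maximal split torus of $G_E$, and let $\lambda$ be a regular cocharacter of $S$, that is, one defining a minimal parabolic subgroup. By definition $\nu_E(X)=\sum_zt^{n_\lambda(z)}$. Here $z$ runs over the $E$-points of $X$ fixed by $S$, and $n_\lambda(z)$ counts the positive weights of $\lambda$ on $T_zX$. This gives (1).

For (2), choose $S$ containing the image of $\mu$, and take $\lambda=r\mu+\lambda_0$ with $\lambda_0$ regular and $r$ large. For $z\in Z_i$, the number $n_\lambda(z)$ is $\ell_i$ plus the number of positive weights of $\lambda_0$ on $T_zZ_i$.

Next, let $T\to X_\Theta$ be the projection from a quasi-flag variety of $G$, and assume $X_\Theta(E)\neq\emptyset$. The fibres at $E$-points are conjugate under $G(E)$; let $Z$ be one of them. The numbers $n_\lambda$ are additive along this smooth equivariant map, so
\begin{equation}\label{tower}
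\nu_E(T)=\nu_E(X_\Theta)\,\nu_E(Z).
\end{equation}
With (2), this proves (3). If $X_\Theta(E)=\emptyset$, both sides of (3) vanish.

For (4), assume $X(E)\neq\emptyset$, and let $X_0$ be the variety of minimal parabolic subgroups of $G_E$. By \cite{BT} we have $\nu_E(X_0)=\sum_wt^{n(w)}$, where $w$ runs over the relative Weyl group, and $n(w)$ is the total dimension of the root spaces of the positive relative roots made negative by $w$. This polynomial is monic of degree $\dim X_0$.

It is the Poincar\'e polynomial of a finite Weyl group, with parameters specialized to positive powers of $t$. Macdonald's formula \cite[\S2]{Mac} expresses it as a product of factors $(1-t^a)/(1-t^b)$. So all its roots are roots of unity, and it does not vanish at $1$. The same holds for the fibre of $X_0\to X_E$, which is the variety of minimal parabolic subgroups of a Levi subgroup. Now apply \eqref{tower}.
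\end{proof}

For a quasi-flag variety $Z$ of dimension $m$, consider the pair
$$\cl{Z}=\Big([Z],\ \big(\tau^m\nu_E(Z)(\LL/\tau)\big)_E\Big)\in\cK(F)\times\prod_E\Lambda ,$$
where $E$ runs over the finitely generated extensions of $F$. Let $\cF(F)$ be the $\Lambda$-module spanned by these pairs. It is a ring by Lemma \ref{nu}(1). By analogy with the Burnside ring, we call the components in $\prod_E\Lambda$ the \emph{marks}.

For $K/F$ finite and separable, there is a map $\cores_{K/F}:\cF(K)\to\cF(F)$. It acts by push-forward on classes, and by summing over the embeddings of $K$ on marks. By Lemma \ref{nu}(3), the decomposition \eqref{bruhat} gives an identity in $\cF(F)$.

The next lemma constructs elements which play the role of the upper motives of \cite{DC}.

\begin{lem}\label{idem}
For every flag variety $X$ there is an idempotent $e_X\in\cl{X}\cdot\Lambda[\cl X]$ of degree $0$ with the following properties. If $X(E)\neq\emptyset$, its class in $\cK(E)$ and its mark at $E$ are equal to $1$. If $X(E)=\emptyset$, its mark at $E$ is $0$.
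\end{lem}

\begin{proof}
Put $h(E)=[E_G:E]+|\Delta\setminus\Theta_G(E)|$. This positive integer does not increase under field extension. The marks of $\cl X$ take finitely many nonzero values $\nu_1,\dots,\nu_r$, which are units of $\Lambda$ by Lemma \ref{nu}(4). Let $\chi(z)=\prod_j(z-\nu_j)$.

We claim that $\chi([X])^{h(E)}=0$ in $\cK(E)$ whenever $X(E)\neq\emptyset$, and we argue by induction on $h(E)$. Apply \eqref{fibre} to a minimal parabolic subgroup of $G_E$. It shows that one factor $[X]-\nu_j$ of $\chi([X])$ is a $\Lambda$-combination of the classes of those $Z_i$ which have no $E$-point.

For such an index $i$, either $K_i\neq E$ or $\Theta_i\supsetneq\Theta_G(E)$. In both cases, every residue field $\kappa$ of $Z_i$ satisfies $h(\kappa)<h(E)$. By induction and Lemma \ref{pointwise}, $\chi([X])^{h(E)-1}$ kills $[Z_i]$. This proves the claim.

Set $e_X=1-\big(\chi(\cl X)/\chi(0)\big)^{h(F)}$. It is a multiple of $\cl X$, and it has the stated classes and marks. By Lemma \ref{pointwise} we have $e_X\cl X=\cl X$, hence $e_X^2=e_X$.
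\end{proof}

Let $Z$ be a flag variety such that $X$ has a point over $F(Z)$. By the Lang--Nishimura lemma, $X$ has a point over every residue field of $Z$. Lemma \ref{pointwise} then gives
\begin{equation}\label{dom}
e_X\cl Z=\cl Z\qquad\text{and}\qquad e_Xe_Z=e_Z .
\end{equation}
Hence $e_X$ depends only on the class of fields over which $X$ has a point. Since $e_Xe_{X'}$ is a multiple of $\cl{X\times X'}$, it also follows that $e_Xe_{X'}=e_{X\times X'}$ for all flag varieties $X$ and $X'$.

\begin{prop}\label{marks}
An element of $\cF(F)$ whose marks all vanish is zero.
\end{prop}

\begin{proof}
We first show that $\cF(F)$ is equal to the $\Lambda$-module $\mathcal N(F)$ spanned by the elements $\cores_{K/F}(e_Z)$, where $Z$ is a flag variety over a finite separable extension $K$. Corestriction preserves these modules. So it suffices to show that $\cl X\in\mathcal N(F)$ for a flag variety $X$ of a group $G$ over $F$. We use induction on $[F_G:F]$.

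Let $\cF_G$ be the span of the elements $\cl{\cores_{K/F}X_\Theta}$ with $F_\Theta\subset K\subset F_G$. Let $\mathcal J$ be the span of those with $K\neq F$. By \eqref{bruhat}, $\cF_G$ is a ring and $\mathcal J$ is an ideal of it. By induction, $\mathcal J\subset\mathcal N(F)$. For invariant $\Theta$, write $e_\Theta=e_{X_\Theta}$ and
$$\varepsilon_\Theta=e_\Theta\prod_{\Theta'\supsetneq\Theta}(1-e_{\Theta'})\in\cF_G\cap\mathcal N(F),$$
the product being taken over invariant subsets. Since $e_\emptyset=1$ and $e_\Theta e_{\Theta'}=e_{\Theta\cup\Theta'}$, the sum of the $\varepsilon_\Theta$ is $1$.

Multiply the identity \eqref{bruhat} by $\varepsilon_\Theta$. The terms with $K_i\neq F$ lie in $\mathcal J$. The terms with $K_i=F$ and $\Theta_i\neq\Theta$ vanish by \eqref{dom}. Therefore
$$\varepsilon_\Theta\cl{X_\Theta}\cl X\equiv f\,\varepsilon_\Theta\cl{X_\Theta}\pmod{\mathcal J}$$
for some $f\in\Lambda$. As $e_\Theta$ is a multiple of $\cl{X_\Theta}$ in $\cF_G$, we get $\varepsilon_\Theta\cl X\equiv f\varepsilon_\Theta$. Summing over $\Theta$ gives $\cl X\in\mathcal N(F)$.

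Now let $x\in\cF(F)$ be nonzero. Write $x=\sum_K\cores_{K/F}(x_K)$ with pairwise non-isomorphic extensions $K$. Each $x_K$ is a combination of idempotents $e_Z$, with $Z$ in a finite set which we may take stable under $\Aut(K/F)$. These idempotents generate a finite Boolean algebra, whose atoms are the nonzero products
$$\varepsilon_I=\prod_{Z\in I}e_Z\prod_{Z\notin I}(1-e_Z).$$
Conjugate atoms have the same corestriction. So we may assume that $x_K=\sum a_I\varepsilon_I$ with $a_I\in\Lambda$, where at most one atom occurs from each orbit of $\Aut(K/F)$.

Choose $K$ of minimal degree such that some $a_I$ is nonzero, and let $E$ be the function field of $\prod_{Z\in I}Z$. No $Z\notin I$ has an $E$-point, for otherwise \eqref{dom} would give $\varepsilon_I=0$. So the mark of $\varepsilon_I$ at $E$ is $1$, and the marks of the other atoms over $K$ are $0$.

The field $K$ is algebraically closed in $E$. By minimality, the other fields contribute nothing to the mark of $x$ at $E$, and the $F$-embeddings of $K$ into $E$ are the elements of $\Aut(K/F)$. This mark is therefore $a_I$ times the order of the stabilizer of $\varepsilon_I$, which is nonzero.
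\end{proof}

\section{General criterion of stable piecewise isomorphism}

\begin{theorem}\label{general}
Let $X$ and $X'$ be flag varieties of arbitrary semisimple groups $G$ and $G'$ over $F$. If $\nu_E(X)=\nu_E(X')$ for every field extension $E/F$, then $X$ and $X'$ are stably piecewise isomorphic.
\end{theorem}

\begin{proof}
By Lemma \ref{nu}(4), $X$ and $X'$ have the same dimension $d$, and they have points over the same fields. We may assume that $d\geq1$.

If $F$ is finite, the groups are quasi-split. Then \eqref{fibre} gives $X\simeq\sum_\ell\A^\ell\times D_\ell$, with $D_\ell$ finite and \'etale over $F$. The coefficients of the $\nu_E(X)$ are the numbers $|D_\ell(E)|$, which determine the $D_\ell$. So $X\simeq X'$.

Assume now that $F$ is infinite. We proceed in three steps: we cut $X\times X'$ in two ways, we compare the two remainders, and we cancel them.

\smallskip
\emph{Step 1.} An isotropic flag variety is rational, so the field $F(X\times X')$ is purely transcendental over both $F(X)$ and $F(X')$. Such extensions do not change Tits indices. Hence
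$$N:=\nu_{F(X)}(X')=\nu_{F(X')}(X).$$
This polynomial has degree $d$ and is a product of $\Phi_k$ with $k\geq2$.

Let $\Theta=\Theta_{G'}(F(X))$. It is invariant over $F$, because $F$ is algebraically closed in $F(X)$. In the decomposition \eqref{bruhat} of $X_{\Theta,G'}\times X'$, the terms with $T_i=X_{\Theta,G'}$ add up to $N\cdot X_{\Theta,G'}$. They include the term of maximal dimension. So the other terms are smooth over $X_{\Theta,G'}$, of relative dimension at most $d-1$.

By the Lang--Nishimura lemma there is a piecewise defined morphism $X\to X_{\Theta,G'}$. Pull back the decomposition along it, and repeat the argument with $X$ and $X'$ exchanged. We obtain
\begin{equation}\label{twoways}
N\cdot X+W\simeq X\times X'\simeq N\cdot X'+W',
\end{equation}
where $W$ is an $X$-variety and $W'$ an $X'$-variety, both of size at most $d-1$. The fibres of $W$ and $W'$ are disjoint unions of products of an affine space by a quasi-flag variety. By Lemma \ref{nu}(2), over any field $E$ containing its field of definition, each of these fibres has Bruhat polynomial $\nu_E(X)-N$.

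\smallskip
\emph{Step 2.} Apply Proposition \ref{marks} over each residue field of $X\times X'$, and then Lemma \ref{pointwise}. This gives
\begin{equation}\label{middle}
[W\times X']=[X\times W']\quad\text{in }\cK_{d-1}(X\times X').
\end{equation}
Proposition \ref{marks} also gives $[X]=[X']$ in $\cK_d(F)$. So the class of $e_X$ can be written $c[X]=c[X']$ with $c\in\cK_{-d}(F)$. By Lemma \ref{pointwise}, this class becomes $1$ in $\cK(X)$ and in $\cK(X')$.

Consider the disjoint unions of an $X$-variety and an $X'$-variety, both of size at most $n$, up to piecewise isomorphism over $F$. Let $\mathcal M_n$ be the Grothendieck group of this monoid, and let $\mathcal M$ be the localization of the $\cV(F)$-module $\bigoplus_n\mathcal M_n$ at the $[\PP^n]$. Forgetting the base gives $\cK(F)$-linear maps from $\cK(X)$ and $\cK(X')$ to $\mathcal M$. They induce the same map on $\cK(X\times X')$. By \eqref{middle}, we have in degree $d-1$ of $\mathcal M$
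$$[W]=c[X'][W]=c[W\times X']=c[X\times W']=c[X][W']=[W'].$$
So there are a product $Y$ of projective spaces, of some dimension $m$, and a disjoint union $U$ of an $X$-variety and an $X'$-variety of size at most $d+m-1$, such that
$$Y\times W+U\simeq Y\times W'+U.$$

\smallskip
\emph{Step 3.} Let $g$ be the product of $N$ and the Bruhat polynomial of $Y$. It is monic of degree $k=d+m$. Multiplying \eqref{twoways} by $Y$ and adding $U$, we get
$$g\cdot X+(Y\times W+U)\simeq g\cdot X'+(Y\times W+U).$$
Lemma \ref{cancel} applies, and yields $g\cdot X\simeq g\cdot X'$.

Finally, $g$ is a product of $\Phi_j$ with $j\geq2$. So there is another such product $g_1$ for which $gg_1$ is the Bruhat polynomial of a product $Y_1$ of projective spaces. The polynomial $g_1$ is monic and positive on $[0,\infty)$. By P\'olya's theorem \cite[Theorem 56]{HLP}, $(1+t)^rg_1$ has nonnegative coefficients for large $r$. Multiplying by this polynomial gives
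$$X\times Y_1\times(\PP^1)^r\simeq X'\times Y_1\times(\PP^1)^r.\qedhere$$
\end{proof}

\section{Piecewise equivalence and the higher Tits indices}

We write $K_0(\mathrm{Var}_F)$ for the usual Grothendieck ring of varieties.

\begin{theorem}\label{main}
Let $G$ and $G'$ be $\ast$-equivalent semisimple groups over an arbitrary field $F$. The following conditions are equivalent:
\begin{enumerate}
\item $G$ and $G'$ are piecewise equivalent;
\item for every $\Theta$, the $F_\Theta$-varieties $X_{\Theta,G}$ and $X_{\Theta,G'}$ are stably birational;
\item $G$ and $G'$ have the same higher Tits index.
\end{enumerate}
They imply the following condition, and they are equivalent to it if $\operatorname{char}F=0$:
\begin{enumerate}
\setcounter{enumi}{3}
\item for every $\Theta$, the difference of the classes of $X_{\Theta,G}$ and $X_{\Theta,G'}$ in $K_0(\mathrm{Var}_{F_\Theta})$ is killed by the class of a product of projective spaces.
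\end{enumerate}
\end{theorem}

\begin{proof}
Piecewise isomorphic integral varieties are birational, so (1) implies (2).

Assume (2), and let $E/F$ be an extension. The subset $\Theta=\Theta_G(E)$ is invariant over $E$, so $F_\Theta\subset E$. The variety $X_{\Theta,G}$ has an $E$-point, and so does $X_{\Theta,G'}$ by the Lang--Nishimura lemma. Thus $\Theta_G(E)\subset\Theta_{G'}(E)$, and (3) follows by symmetry.

If (3) holds, $X_{\Theta,G}$ and $X_{\Theta,G'}$ have the same Bruhat polynomial over every extension of $F_\Theta$. Theorem \ref{general} then gives (1).

Clearly (1) implies (4). In characteristic $0$ there is a homomorphism on the Grothendieck ring which sends a smooth projective variety to its stable birational class \cite{LL,Bit}. It shows that (4) implies (2).
\end{proof}

We now compare this with motivic equivalence. Let $p$ be a prime. Following \cite{DC}, we say that $G$ satisfies $(H_p)$ if $[F_G:F]$ is a power of $p$ and if, for every $E/F$, each flag variety of $G_E$ with a $0$-cycle of degree prime to $p$ has a rational point.

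For a smooth projective variety $Z$, let $\rho(Z)=\sum_jr_jt^j$, where $r_j$ is the rank of the intersection pairing $\Ch^j(Z)\times\Ch_j(Z)\to\mathbb F_p$ on Chow groups modulo $p$. This depends only on the motive of $Z$ modulo $p$. It is additive on direct sums of motives, and a Tate twist multiplies it by $t$. It vanishes if $Z$ has no $0$-cycle of degree prime to $p$.

In characteristic $0$ the ranks are finite, because the pairing factors through \'etale cohomology. Bittner's presentation \cite{Bit} and the blow-up formula then show that $Z\mapsto\rho(Z_E)$ extends to an additive map
$$\rho_E:K_0(\mathrm{Var}_F)\to\Z[t],\qquad\text{with}\quad\rho_E([\A^1]x)=t\rho_E(x).$$

\begin{cor}\label{hp}
Let $G$ and $G'$ satisfy $(H_p)$.
\begin{enumerate}
\item If $G$ and $G'$ are $\ast$-equivalent, they are motivic equivalent modulo $p$ if and only if they are piecewise equivalent.
\item Let $X$ and $X'$ be flag varieties of $G$ and $G'$, of any types. If their motives modulo $p$ are isomorphic, then $X$ and $X'$ are stably piecewise isomorphic. In characteristic $0$ the converse holds.
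\end{enumerate}
\end{cor}

\begin{proof}
Under $(H_p)$ the Tits $p$-indices are the Tits indices. So (1) follows from Theorem \ref{main} and \cite[Theorem 3.3]{DC}.

For (2), apply \eqref{fibre} to a minimal parabolic subgroup of $G_E$. By \cite{Bro}, the motive of $X_E$ is the sum of the motives of the $Z_i$, twisted by $\ell_i$. If $Z_i$ has no $E$-point, it has no $0$-cycle of degree prime to $p$. Indeed, either $p$ divides $[K_i:E]$, or $Z_i$ lies in a flag variety of $G_E$ without rational points. Hence $\rho(X_E)=\nu_E(X)$, and Theorem \ref{general} gives the first claim.

The same decomposition shows that $\nu_E(X)$ is the Poincar\'e polynomial of the Tate trace of $X_E$, that is, of the largest sum of Tate motives which splits off its motive. In characteristic $0$, applying $\rho_E$ to a stable piecewise isomorphism gives $\nu_E(X)=\nu_E(X')$. By \cite[Theorem 4.3]{DQ}, flag varieties of $p$-inner groups with the same Tate traces over all extensions have isomorphic motives modulo $p$.
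\end{proof}

\section{Piecewise equivalence and central simple algebras}

\begin{crit}[Inner type $A_n$ criterion]
Let $A$ and $B$ be central simple $F$-algebras of the same degree. The groups $\PGL(A)$ and $\PGL(B)$ are piecewise equivalent if and only if $A$ and $B$ generate the same subgroup of the Brauer group.
\end{crit}

\begin{proof}
The Tits index of $\PGL(A_E)$ amounts to the Schur index of $A_E$. Algebras which generate the same subgroup have the same index over all extensions. The converse is Amitsur's theorem \cite{Ami}. Now apply Theorem \ref{main}.
\end{proof}

For the Severi--Brauer varieties themselves, the stable piecewise isomorphism is classical, since their product is a projective bundle over each factor. It is conjectured in \cite[Conjecture 1.1]{LSS} that their classes agree with no extra factor.

The distinguished vertices of a symplectic group are the reduced dimensions of the nonzero isotropic right ideals of the algebra. Theorem \ref{main} therefore gives the following.

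\begin{crit}[Type $C_n$ criterion]
Let $(A,\sigma)$ and $(B,\sigma')$ be central simple algebras of the same degree with symplectic involutions. The groups $\Sp(A,\sigma)$ and $\Sp(B,\sigma')$ are piecewise equivalent if and only if, over every extension of $F$, the two algebras have isotropic right ideals of the same reduced dimensions.
\end{crit}

\section{Piecewise equivalence of orthogonal groups}

In this section $\operatorname{char}F\neq2$. For orthogonal groups the method also applies to the group varieties. We use the affine quadrics attached to a chain of subforms, which Vishik \cite{Vis} used to define an invertible motive characterizing motivic equivalence.

\begin{crit}[Criterion for orthogonal groups]
Let $q$ and $q'$ be non-degenerate quadratic forms of dimension $n\geq3$, with projective quadrics $Q$ and $Q'$. The following conditions are equivalent:
\begin{enumerate}
\item $Q$ and $Q'$ have isomorphic Chow motives;
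\item $q_E$ and $q'_E$ have the same Witt index for every $E/F$;
\item the groups $\SO(q)$ and $\SO(q')$ are piecewise equivalent.
\end{enumerate}
They imply each of the following conditions, and they are equivalent to each of them if $\operatorname{char}F=0$:
\begin{enumerate}
\setcounter{enumi}{3}
\item $Q$ and $Q'$ are stably piecewise isomorphic;
\item the varieties $\SO(q)$ and $\SO(q')$ are stably piecewise isomorphic.
\end{enumerate}
\end{crit}

\begin{proof}
The equivalence of (1) and (2) is Vishik's criterion \cite[Theorem 93.1]{EKM}. If (2) holds and $n$ is even, the discriminants agree \cite[Lemma 2.6]{Kar}, so the groups are $\ast$-equivalent. Once the $\ast$-action is given, the Tits index and the Witt index determine each other. Thus (2) and (3) are equivalent by Theorem \ref{main}, and they imply (4). By Springer's theorem the groups satisfy $(H_2)$. So in characteristic $0$, Corollary \ref{hp} shows that (4) implies (2).

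We turn to (5). Write $q=\langle a_1,\dots,a_n\rangle$ and $q_k=\langle a_1,\dots,a_k\rangle$. Let $Q_k$ be the projective quadric of $q_k$, and let $S_k$ be the affine quadric $q_k=a_k$. For $k\geq2$, Witt's theorem shows that each fibre of the orbit map $\SO(q_k)\to S_k$ has a rational point. Hence $\SO(q)\simeq S_2\times\dots\times S_n$, a rational variety of dimension $D=n(n-1)/2$.

The projective closure of $S_k$ is the quadric of the sum of $q_{k-1}$ and a hyperbolic plane. Therefore
\begin{equation}\label{affine}
S_k+Q_k\simeq\A^{k-1}+R_k,\qquad R_k=\A^1\times Q_{k-1}+\Spec F .
\end{equation}
Let $r_k=\LL\cl{Q_{k-1}}+\tau^{k-2}$ and $s_k=\LL^{k-1}+\tau(r_k-\cl{Q_k})$ in $\cF(F)$. The class of $s_k$ is $[S_k]$.

If $q_k$ has Witt index $i$ over $E$, then $\nu_E(Q_k)=(1+t+\dots+t^{i-1})(1+t^{k-1-i})$. Now let $i$ be the Witt index of $q_{k-1}$ over $E$. After setting $\tau=1$ and $\LL=t$, the mark of $s_k$ at $E$ is
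$$t^{k-1}+t^i\qquad\text{or}\qquad t^{k-1}-t^{k-2-i},$$
according to whether $q_k$ has Witt index $i$ or $i+1$ over $E$. By induction on $n$, if $q_E$ has Witt index $i$, the mark of $s_2\cdots s_n$ at $E$ is the homogenization of
$$f_{n,i}(t)=t^{i(n-i-1)}\prod_{j=1}^{n-i-1}(t^j+1)\prod_{j=1}^{i}(t^j-1).$$

Assume (2). If $F$ is finite the forms are similar, so we may assume that $F$ is infinite. Put $V_k=S_2\times\dots\times S_{k-1}\times\A^{D-k(k-1)/2}$. Applying \eqref{affine} for $k=n,\dots,2$ gives
$$\SO(q)+U\simeq\A^D+W,\qquad U=\sum_kQ_k\times V_k,\qquad W=\sum_kR_k\times V_k,$$
where $U$ and $W$ have size at most $D-1$. The difference $[W]-[U]\in\cK_{D-1}(F)$ is the class of
$$y=\sum_k(r_k-\cl{Q_k})\,s_2\cdots s_{k-1}\,\LL^{D-k(k-1)/2},$$
and $\tau y=s_2\cdots s_n-\LL^D$. Since $\Lambda$ is a domain, the marks of $y$ depend only on $n$ and on the Witt indices of $q$.

Define $U'$ and $W'$ in the same way from $q'$. Proposition \ref{marks} gives $[U+W']=[U'+W]$ in $\cK_{D-1}(F)$. On the other hand
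$$\SO(q)+U+W'\simeq\SO(q')+U'+W.$$
By \eqref{witness} there are a product $Y$ of projective spaces and a variety $U''$ of size at most $D+\dim Y-1$ such that
$$Y\times\SO(q)+U''\simeq Y\times\SO(q')+U''.$$
Lemma \ref{cancel}, with $X=X'=\Spec F$, gives (5).

Conversely, assume (5) and $\operatorname{char}F=0$, and take $p=2$. The motive of a quadric is a sum of Tate motives and of a twist of the motive of its anisotropic part. With Springer's theorem, this shows that $\rho_E$ agrees with $\nu_E$ on products of the $Q_k$. So $\rho_E([\SO(q)])=f_{n,i}$, where $i$ is the Witt index of $q_E$. By (5), the forms $q_E$ and $q'_E$ give the same polynomial. As $f_{n,i}$ vanishes to order exactly $i$ at $t=1$, condition (2) follows.
\end{proof}

\end{document}
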